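\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,norelsize]{algorithm2e}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\LM}{lm}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}

\begin{document}

\title[Termination of the non-commutative $F_5$ algorithm]{Termination of the
non-commutative $F_5$ algorithm, with an application to noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine when King's $F_5$ algorithm for right-modules over path algebra
quotients terminates. For orderings that come from ordered groups, it
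terminates on all inputs if and only if all finitely generated sub-modules of
free modules have finite standard bases. For general orderings this
equivalence fails. A finitely generated right noetherian algebra of
subexponential growth has a presentation, with a positive ordering, for which
the algorithm always terminates, if and only if its Gelfand--Kirillov dimension
is at most one.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we study the termination of the $F_5$ algorithm that
S.~King~\cite{King} introduced for sub-modules of free right-modules over a
path algebra quotient $\A$. King proved that its output, if there is one, is a
signed standard basis, and that it terminates over basic algebras, which are
finite dimensional. He left open what the most general conditions for
termination are, and whether it suffices that $\A$ is noetherian.

For commutative polynomials, the termination of Faug\`ere's
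algorithm~\cite{Faugere} and its variants is well understood;
see~\cite{EderFaugere}. P.~Lairez~\cite{Lairez} gave an axiomatic theory with
termination under noetherian hypotheses. His axioms do not allow a monomial to
annihilate a non-zero element, which happens over most path algebra quotients.
For two-sided ideals of free algebras and fair signature orderings,
C.~Hofstadler and T.~Verron~\cite{HV} gave an algorithm that terminates whenever
a finite signature basis exists, and they conjectured a criterion for its
existence. Without signatures, D.~Piontkovski~\cite{Pio96,Pio01} showed that
finitely generated right ideals have finite Gr\"obner bases over finitely
presented monomial algebras and over algebras with $R$-processing;
see~\cite{LuPio} for quivers.

Our first aim is an exact condition for termination. We attach to each input a
set of \emph{essential} signatures, and show that the algorithm, with a simple
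selection rule, terminates precisely when this set is finite
(Theorem~\ref{thm:term}). We then remove signatures from the condition. Suppose
that the orderings come from an ordered group, as the degree lexicographic
orderings and their usual extensions to modules do. Then the algorithm
terminates if and only if the graph of the evaluation map has a finite standard
basis in every ordering extending the given ones (Theorem~\ref{thm:graph}).
Hence, for this class of orderings, the obvious necessary condition is
sufficient: \emph{$F_5$ terminates on all inputs if and only if all finitely
generated sub-modules of free modules have finite standard bases}
(Corollary~\ref{cor:main}). The hypothesis on the orderings cannot be dropped
(Theorem~\ref{thm:example}).

Our second aim is to exhibit infinite dimensional algebras over which the
algorithm terminates in all admissible orderings
(Theorem~\ref{thm:classes}). They include all path algebras, all finitely
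presented monomial algebras, and all algebras with $R$-processing.

Our third aim is King's question on noetherian algebras. In its literal form it
has an easy negative answer. If $K[x,y]$ is presented with standard monomials
$x^iy^j$, then the ideal $(y)$ has no finite standard basis, since none of the
words $x^iy$ is a prefix of another. One may still hope that other generators or
another ordering would help. We show that, for a right noetherian algebra of
subexponential growth, \emph{some presentation with a positive ordering makes
the algorithm terminate on all inputs if and only if $\GK\A\le1$}
(Theorem~\ref{thm:noeth}). The growth hypothesis is automatic for connected
graded algebras. We do not know whether it is needed in general.

Section~\ref{sec:sig} fixes notation and introduces essential signatures.
Section~\ref{sec:alg} recalls and analyses the algorithm, and
Section~\ref{sec:graph} compares signed with unsigned standard bases.
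Section~\ref{sec:classes} gives the classes of examples. The final
Section~\ref{sec:noeth} treats noetherian algebras.

\section{Monomial orderings and signatures}
\label{sec:sig}

Let $\mathcal P$ be the path algebra of a finite quiver over a field $K$, with
trivial paths $1_w$, and let $\A=\mathcal P/I$. The degree of a path is its
length. We fix a \emph{monomial ordering}: a total ordering of the paths such
that $p<q$ implies $pc<qc$ and $cp<cq$, each whenever both sides are non-zero.
It is \emph{positive} if the trivial paths are smaller than all others.

A path is \emph{standard} if it is not the leading monomial of an element of
$I$. The set $\B$ of standard paths is closed under taking subpaths. An
\emph{obstruction} is a non-standard path all of whose proper subpaths are
standard. We always assume that the ordering is \emph{admissible}, meaning that
$\B$ is well-ordered and maps to a basis of $\A$. This holds for every
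well-ordering, and for every ordering if $I$ contains all sufficiently long
paths. A non-standard path is then equal in $\A$ to a linear combination of
smaller standard paths.

By a \emph{free module} we mean a finite direct sum $F=\bigoplus_i\mathfrak
v_i\A$ with $\mathfrak v_i\A\cong1_{w_i}\A\ne0$. This includes $\A^r$. Its
\emph{words} are the formal products $\mathfrak v_ip$, where $p$ is a path
starting at $w_i$, and $\deg(\mathfrak v_ip)=\deg p$. Those with $p\in\B$ are
called \emph{standard}, or \emph{monomials}. They form a basis $\Mon(F)$.
Juxtaposition of a word and a path denotes concatenation, with matching
endpoints understood, and a dot denotes the product in the module.

An \emph{ordering on $F$} is a total ordering of its words such that $p<q$
implies $\mathfrak v_ip<\mathfrak v_iq$, and $s<t$ implies $sc<tc$. It
well-orders $\Mon(F)$. We write $\LM(f)$ for the leading monomial of $f$, with
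the conventions $\LM(0)=0$, $0c=0$, and $0<t$ for all words $t$. If $\LM(f)$ ends
at $w$ and $0\ne a\in1_w\A$, then comparing terms gives
\begin{equation}\label{eq:lm}
  \LM(f\cdot a)\le\LM(f)\LM(a),\quad
  \text{with equality if $\LM(f)\LM(a)$ is standard.}
\end{equation}
For a subspace $M$, let $\LM(M)$ be the set of leading monomials of its non-zero
elements. A sub-module $M$ has a \emph{finite standard basis} if $\LM(M)$ has
only finitely many \emph{minimal} elements, that is, elements with no proper
prefix in $\LM(M)$.

An \emph{input} is a homomorphism $\ev\colon E\to F$ of free modules, each
provided with an ordering. The generators of $E$ are denoted by $\mathfrak e_i$,
and the image of $\ev$ by $M$.

\begin{defn}
  For $s\in\Mon(E)$, let
  $$
  \pi(s)=\min\{\LM(\ev(u))\colon u\in E,\ \LM(u)=s\}\in\Mon(F)\cup\{0\}.
  $$
  We call $s$ \emph{essential} if $\deg s=0$, or if $s=s'x$ with an arrow $x$
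  and $\pi(s)\ne\pi(s')x$. The input is of \emph{finite type} if only finitely
  many monomials are essential.
\end{defn}

For a finite matrix, $\pi$ is the rank profile, as in~\cite{DPS}. It is closely
related to the minimal signatures of~\cite{ArriPerry}.

\begin{lem}\label{lem:pi}\mbox{}
  \begin{enumerate}
  \item Choose $u_s\in E$ with $\LM(u_s)=s$, for each $s\in\Mon(E)$. Then
    $\LM(\ev(u_s))=\pi(s)$ for all $s$ if and only if the non-zero
    $\LM(\ev(u_s))$ are pairwise distinct.
  \item The map $\pi$ is a bijection from $\{s\colon\pi(s)\ne0\}$ to $\LM(M)$
    that preserves endpoints, and
    $\pi^{-1}(t)=\min\{\LM(u)\colon\LM(\ev(u))=t\}$.
  \item If $sc$ is standard, then $\pi(sc)\le\pi(s)c$. If $t\in\LM(M)$ and $tc$
    is standard, then $\pi^{-1}(tc)\le\pi^{-1}(t)c$.
  \item If $\pi(sc)=\pi(s)c$ and $\deg c>0$, then $sc$ is not essential.
  \end{enumerate}
\end{lem}
\begin{proof}
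  The $u_s$ form a basis, since $\Mon(E)$ is well-ordered. Suppose that they
  attain the minima. If $s'<s$ and $\pi(s')=\pi(s)\ne0$, then subtracting a
  multiple of $u_{s'}$ from $u_s$ contradicts the definition of $\pi(s)$.

  Conversely, suppose that the non-zero $\LM(\ev(u_s))$ are distinct. For
  $u=\sum_{s\in S}\alpha_su_s$ with all $\alpha_s\ne0$, we have $\LM(u)=\max S$
  and $\LM(\ev(u))=\max_{s\in S}\LM(\ev(u_s))$. This gives (1) and (2), apart
  from the claim on endpoints. If $s$ ended at $w$ and $\pi(s)\ne0$ did not,
  then $u_s\cdot1_w$ would contradict the definition of $\pi(s)$.

  For (3), apply \eqref{eq:lm} to $u_s\cdot c$ and its image, with
  $s=\pi^{-1}(t)$ in the second case. For (4), write $c=c'x$ and use
  $\pi(sc)\le\pi(sc')x\le\pi(s)c$.
\end{proof}

Note that if $s=s_0c$ and $s_0$ is the longest essential prefix of $s$, then
$\pi(s)=\pi(s_0)c$.

\begin{defn}
  A \emph{signed element} is a pair $g=(\poly(g),\sigma(g))=(\ev(u),\LM(u))$,
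  where $0\ne u\in E\cdot1_w$ for some vertex $w$. We write
  $\LM(g)=\LM(\poly(g))$. A set $G$ of signed elements with non-zero first
  entries is a \emph{signed standard basis} if, whenever $\pi(s)\ne0$, there are
  $g\in G$ and a path $c$ with $s=\sigma(g)c$ and $\pi(s)=\LM(g)c$.
\end{defn}

By Lemma~\ref{lem:pi}(2), this is the notion from~\cite{King}, except that we do
not build in finiteness. If $s=\sigma(g)c$ and $\pi(s)=\LM(g)c$, then equality
holds throughout $\pi(s)\le\pi(\sigma(g))c\le\LM(g)c$. So Lemma~\ref{lem:pi}(4)
shows:
\begin{equation}\label{eq:ess}
  s=\sigma(g)c\text{ is essential and }\pi(s)=\LM(g)c
  \quad\Longrightarrow\quad\deg c=0.
\end{equation}

\section{The $F_5$ algorithm and its termination}
\label{sec:alg}

We recall King's algorithm. It maintains a finite set $G$ of signed elements
with non-zero first entries, and a finite set $L\subset\LM(\ker\ev)$.

A monomial $t$ of $F$ is \emph{$s$-reducible} if $t=\LM(g)c$ and $\sigma(g)c<s$
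for some $g\in G$ and some path $c$. A \emph{normal form} of a signed element
$(f,s)$ is obtained by cancelling the leading term of $f$ against such a product
$\poly(g)\cdot c$ as long as possible. It is again a signed element of signature
$s$. To \emph{interreduce} $G$ means to apply the following rules as long as
possible.
\begin{itemize}
\item[(a)] If $\LM(g)$ is $\sigma(g)$-reducible, replace $g$ by a normal form.
  If that is zero, remove it and add $\sigma(g)$ to $L$.
\item[(b)] Delete $g$ if $\sigma(g)=\sigma(g')c$ and $\LM(g)=\LM(g')c$ for
  another $g'\in G$.
\end{itemize}
Both processes are finite, as $\Mon(F)$ is well-ordered. In either rule, there
is some $g'\ne g$ with $\LM(g)=\LM(g')c$ and $\sigma(g')c\le\sigma(g)$. Hence
\emph{a monomial that is $s$-reducible remains so}.

\begin{defn}
  Let $g\in G$, and let $c$ be a path.
  \begin{enumerate}
  \item If $\LM(g)c$ is not standard but its proper prefixes are, then $(g,c)$
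    is a \emph{critical pair of type T}, with S-polynomial
    $(\poly(g)\cdot c,\sigma(g)c)$.
  \item If $g'\in G$, $\LM(g')=\LM(g)c$ and $\sigma(g')<\sigma(g)c$, then
    $(g,g')$ is a \emph{critical pair of type S}, with S-polynomial
    $(\poly(g)\cdot c-\alpha\poly(g'),\sigma(g)c)$, where $\alpha\in K$ makes the
    leading terms cancel.
  \item A monomial $s$ of $E$ is \emph{settled} if it has a prefix in $L$, or if
    it has a \emph{witness}: a pair $(g,c)$ such that $s=\sigma(g)c$, and
    $\LM(g)c$ is standard and not $s$-reducible.
  \item A critical pair is \emph{pending} if its signature $\sigma(g)c$ is
    standard and not settled.
  \end{enumerate}
\end{defn}

\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwData{An input $\ev\colon E\to F$.}
  \KwResult{A finite signed standard basis.}
  \Begin{
    $G\longleftarrow\{(\ev(\mathfrak e_i),\mathfrak e_i)\colon\ev(\mathfrak e_i)\ne0\}$,
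    \quad $L\longleftarrow\{\mathfrak e_i\colon\ev(\mathfrak e_i)=0\}$\;
    interreduce $G$\;
    \While{there is a pending pair}{
      select one, and compute a normal form $(f,s)$ of its S-polynomial\;
      \eIf{$f=0$}{add $s$ to $L$\;}{add $(f,s)$ to $G$, and interreduce $G$\;}
    }
    \Return $G$\;
  }
  \caption{King's $F_5$ algorithm}
  \label{alg:F5}
\end{algorithm}

\begin{rk}
  We deviate from the arXiv version of~\cite{King} in two details. There, the
  ordering on $F$ is only specified on standard words. Also, a signature is
  discarded there if it contains an element of $L$ as an inner factor. We use
  prefixes only, because $\ker\ev$ is only a right-module.

  As in~\cite{King}, termination means that the loop is executed finitely
  often. If there are finitely many obstructions, then there are finitely many
  critical pairs with standard signature at each stage, so every step is
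  effective.
\end{rk}

After interreduction, the signatures of the elements of $G$ are settled. So the
algorithm keeps these signatures pairwise distinct. The next lemma is in
substance the key lemma of~\cite{King}.

\begin{lem}\label{lem:key}
  Whenever the loop condition is tested, every unsettled monomial has a prefix
  that is the signature of a pending pair.
\end{lem}
\begin{proof}
  Let $s$ be its shortest unsettled prefix. Rule (b) never deletes an element of
  signature $\mathfrak e_i$, so all $\mathfrak e_i$ are settled. Thus $s=s'x$,
  where $s'$ has a witness $(g,c)$. If $\LM(g)cx$ is not standard, then $(g,cx)$
  is pending of type T.

  Otherwise $\LM(g)cx$ is $s$-reducible, say $\LM(g)cx=\LM(g')d$ with
  $\sigma(g')d<s$. If $\deg d>0$, we cancel $x$ and find that $\LM(g)c$ is
  $s'$-reducible, which is false. So $\deg d=0$, and $(g,g')$ is pending of
  type S.
\end{proof}

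\begin{lem}\label{lem:stable}
  In any run, each $s\in\Mon(E)$ is the signature of the selected pair only
  finitely often, and $\{g\in G\colon\sigma(g)=s\}$ changes only finitely often.
\end{lem}
\begin{proof}
  By induction on $\deg s$, we can wait until there are no more changes at the
  proper prefixes of $s$. Suppose that $s$ is selected afterwards. At that
  moment, all standard words $\LM(g')c$ with $g'\in G$ and $\sigma(g')c=s$ are
  $s$-reducible, and they remain so. They are therefore not leading monomials of
  normal forms of signature $s$ computed from then on. Hence rule (b) never again
  applies to an element of signature $s$. After each later pass, $s$ belongs to
  $L$ or is the signature of an element of $G$, so it is not selected again.

  Once $s$ is no longer selected, the element of signature $s$ can only be
  removed or have its leading monomial decreased.
\end{proof}

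\begin{thm}\label{thm:term}
  The following are equivalent for any input.
  \begin{enumerate}
  \item It is of finite type.
  \item Some run of Algorithm~\ref{alg:F5} terminates.
  \item Every run that always selects a pending pair with a signature of least
    degree terminates.
  \end{enumerate}
  A terminating run returns a signed standard basis. If there are finitely many
  obstructions, then the conditions hold if and only if a finite signed standard
  basis exists.
\end{thm}
\begin{proof}
  Consider a run that terminates or follows the rule in (3). By ``eventually''
  we mean in the final state, or at all sufficiently late tests of the loop
  condition. In an infinite run, the degrees of the selected signatures tend to
  infinity by Lemma~\ref{lem:stable}. So in both cases every $s$ is eventually
  settled, by Lemma~\ref{lem:key}.

  If $s$ eventually has a prefix in $L$, choose $u_s\in\ker\ev$ with
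  $\LM(u_s)=s$. Otherwise some fixed $(g,c)$ is eventually a witness of $s$,
  because there are finitely many candidates by Lemma~\ref{lem:stable} and
  reducibility persists. Write $g=(\ev(u),\LM(u))$ and put $u_s=u\cdot c$.
  Witnesses of monomials $s'<s$ cannot have the same value of $\LM(g)c$, as it
  would be $s$-reducible. By Lemma~\ref{lem:pi}(1), $\pi(s)=0$ in the first case
  and $\pi(s)=\LM(g)c$ in the second. With Lemma~\ref{lem:pi}(4) and
  \eqref{eq:ess} we obtain:
  \begin{quote}
    Each essential $s$ eventually belongs to $L$, or is eventually the signature
    of some $g\in G$ with $\LM(g)=\pi(s)$.
  \end{quote}
  For a terminating run, this proves (1), and shows that $G$ is a signed standard
  basis.

  Now assume (1) and consider an infinite run following the rule. Eventually the
  displayed statement holds for all essential monomials at once. By
  \eqref{eq:lm} and Lemma~\ref{lem:pi}(2), $\pi(s)$ is never $s$-reducible.
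  Passing to longest essential prefixes, we see that every monomial is settled.
  So the run stops, a contradiction. This proves (3), and clearly (3)
  implies (2).

  Finally, suppose that there are finitely many obstructions and a finite signed
  standard basis. By \eqref{eq:ess}, the set $\Pi$ of essential $s$ with
  $\pi(s)\ne0$ is finite. Let $s=s'x$ be essential with $\pi(s)=0$, so that
  $\pi(s')\ne0$. If $\pi(s')x$ is standard, then $\pi^{-1}(\pi(s')x)$ lies in
  $\Pi$, since otherwise it would equal $s$. This element of $\Pi$ determines
  $s$. If $\pi(s')x$ is not standard, write $s=s_0c$, where $s_0\in\Pi$ is the
  longest essential prefix of $s'$. Then $\pi(s')x=\pi(s_0)c$ ends with an
  obstruction, which is longer than $c$ because $c$ is standard. Both cases leave
  finitely many possibilities for $s$.
\end{proof}

From now on we use the rule in (3), so that the algorithm terminates exactly on
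the inputs of finite type.

\section{Signed and unsigned standard bases}
\label{sec:graph}

An \emph{ordered group} is a group with a total ordering that is invariant under
multiplication on both sides.

\begin{defn}
  An ordering on a free module is \emph{group-like} if there is a map $\omega$
  from its generators and the arrows to an ordered group $H$, whose
  multiplicative extension is strictly increasing on words. An input is
  \emph{group-like} if this holds for $E$ and $F$ with the same $H$ and the same
  values on arrows.
\end{defn}

For the degree lexicographic ordering on arrows $x_1<\dots<x_n$, take the group
of real maps $z\mapsto\alpha z+\beta$ with $\alpha>0$, composed from left to
right and ordered lexicographically by $(\alpha,\beta)$. Let $\omega(x_i)$ be
$z\mapsto(n+1)z+i$. Lexicographic products with $\mathbb R$ or $\mathbb Z$ then
account for weighted or negative degrees, and for position-over-term,
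term-over-position and Schreyer orderings.

We use the graph $\Gamma=\{(u,\ev(u))\colon u\in E\}\subset E\oplus F$, which is
a finitely generated sub-module. In the commutative case it underlies the
approach of~\cite{GVW}. The function $\rho$ below is a non-commutative version
of the sig-lead ratio of~\cite{RS}.

\begin{thm}\label{thm:graph}
  The following are equivalent for a group-like input.
  \begin{enumerate}
  \item Algorithm~\ref{alg:F5} terminates.
  \item $\Gamma$ has a finite standard basis for every ordering on $E\oplus F$
    that extends the orderings on $E$ and $F$.
  \item The same holds for every group-like ordering that extends them.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let the $u_s$ attain the minima $\pi(s)$. In any extension of the orderings,
  the pairs $(u_s,\ev(u_s))$ form a basis of $\Gamma$ with distinct leading
  monomials. So
  $$
  \LM(\Gamma)=\{\max(s,\pi(s))\colon s\in\Mon(E)\}.
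  $$
  If $s=s'x$ is not essential, then $\max(s,\pi(s))=\max(s',\pi(s'))x$ is not
  minimal in this set. Hence (1) implies (2), which implies (3).

  Assume (3). Put $\rho(s)=\omega(s)\omega(\pi(s))^{-1}$ if $\pi(s)\ne0$, and
  $\rho(s)=\infty$ otherwise. Lemma~\ref{lem:pi}(3) gives two inequalities:
  \begin{itemize}
  \item[(i)] $\rho(s)\le\rho(sc)$, and the inequality is strict unless
    $\pi(sc)=\pi(s)c$.
  \item[(ii)] If $\pi(s')=\pi(s)c\ne0$, then $\rho(s')\le\rho(s)$.
  \end{itemize}

  Let $D\subset H$ be closed downwards. Some ordered group containing $H$ has an
  element $\delta$ with $D<\delta<H\setminus D$. Indeed, finitely many of these
  inequalities can always be met in the lexicographic product $H\times\mathbb Z$,
  and the compactness theorem applies. Order the words of $E\oplus F$ by the
  values $\omega(s)$ for $s$ in $E$, and $\delta\omega(t)$ for $t$ in $F$. These
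  values are distinct, as $\delta\notin H$. We obtain a group-like extension,
  for which
  $$
  \LM(\Gamma)=\{s\colon\rho(s)\notin D\}\cup\{\pi(s)\colon\rho(s)\in D\}.
  $$
  By assumption, this set has finitely many minimal elements. Let $R$ be the set
  of values of $\rho$. By (i), $R\setminus D$ is empty or has a least element.
  By (ii), $R\cap D$ is empty or has a greatest element.

  This holds for all $D$. If $R$ contained an infinite strictly increasing
  sequence, its downward closure would contradict the second statement. If it
  contained an infinite strictly decreasing sequence, the set of its lower
  bounds would contradict the first. Hence $R$ is finite.

  If $s=s'x$ is essential, then $\rho(s')<\rho(s)$ by (i). So $s$ is minimal in
  $\LM(\Gamma)$ for $D=\{h\in H\colon h<\rho(s)\}$. Only finitely many sets $D$
  arise in this way, and each yields finitely many minimal elements. Thus the
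  input is of finite type.
\end{proof}

\begin{cor}\label{cor:main}
  Algorithm~\ref{alg:F5} terminates on all group-like inputs over $\A$ if and
  only if every finitely generated sub-module of every free module has a finite
  standard basis in every group-like ordering.
\end{cor}
\begin{proof}
  The condition is sufficient by Theorem~\ref{thm:graph}. Conversely, let $F$
  have a group-like ordering. A finitely generated sub-module $M\subset F$ has
  finitely many non-zero generators, each lying in some $F\cdot1_w$. With a
  position-over-term ordering on $E$, they define a group-like input. Every
  minimal element of $\LM(M)$ is $\pi(s)$ for an essential $s$.
\end{proof}

\subsection{An ordering that is not group-like}

\begin{thm}\label{thm:example}
  The algebra $\A=K[\tau^2,\tau^3]$ has a presentation with a monomial
  well-ordering such that every sub-module of every free module has a finite
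  standard basis in every ordering, while multiplication by $\tau^3$ on $\A$ is
  an input without a finite signed standard basis.
\end{thm}
\begin{rk}
  This input has no syzygies. So finite standard bases of the image and of the
  syzygy module do not guarantee a finite signed standard basis. An implication
  of this kind is conjectured in~\cite{HV} for two-sided ideals of free algebras.
  We make no claim about that setting.
\end{rk}
\begin{proof}
  Map $K\langle a,b,x,y\rangle$ onto $\A$ by $a\mapsto\tau^2$, $b\mapsto\tau^3$
  and $x,y\mapsto0$. Give $a,b,x,y$ the weights $2,3,1,0$. Order the words in
  $a,b$ by weight, then by the number of letters $b$, then lexicographically from
  the right with $b<a$. This is a monomial well-ordering.

  A \emph{block} is a word $pz$, where $p$ is a word in $a,b$ and $z\in\{x,y\}$.
  Its \emph{height} is the number of letters $b$ in $p$, diminished by $3/2$ if
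  $p$ ends with $b$. Order blocks by weight, then by height, then by $z$ (say
  $x<y$), then by $p$. If two distinct blocks have equal weight, then both have
  non-empty $p$. So left multiplication by $a$ or $b$ preserves the ordering of
  blocks. Moreover, $p<p'$ implies $pz<p'z$, because words of equal weight contain
  the same number of letters $b$ modulo $2$.

  Any word is a sequence of blocks followed by a word in $a,b$. Compare first the
  number of blocks, and then these factors from left to right. By the two
  observations above, this is a monomial well-ordering. Comparing heights gives
  $$
  bx<a^2y\qquad\text{and}\qquad by<ax.
  $$

  The standard words are $a^n$ and $a^nb$, which we also denote by $\tau^{2n}$
  and $\tau^{2n+3}$. For multiplication by $\tau^3$ we have $\pi(a^n)=a^nb$. So
  all $a^n$ are essential, and by \eqref{eq:ess} there is no finite signed
  standard basis.

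  Now let $\mathfrak v\ne\mathfrak w$ be generators of any ordered free module.
  Since $a^nc$ is standard for all standard $c$, we have
  \begin{equation}\label{eq:even}
    \mathfrak v\tau^i>\mathfrak w\tau^j\text{ with $i$ even}\quad\Longrightarrow\quad
    \mathfrak v\tau^{i+k}>\mathfrak w\tau^{j+k}\text{ for all }k\ge2.
  \end{equation}
  We claim that, for each integer $d$, the comparison of $\mathfrak v\tau^{j+d}$
  with $\mathfrak w\tau^j$ has the same outcome for all large $j$. Otherwise, by
  \eqref{eq:even}, the greater of the two always has an odd exponent. Then $d$
  is odd, and suitable words $s=\mathfrak va^n$ and $t=\mathfrak wa^m$ satisfy
  $sa<tab$ and $ta^3<sb$. This gives the contradiction
  $$
  sax<tabx<ta^3y<sby<sax.
  $$

  Say that $\mathfrak v$ \emph{wins at $d$} if $\mathfrak v\tau^{j+d}>\mathfrak
  w\tau^j$ for large $j$. It then wins at $d+1$ as well. If $\mathfrak
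  v\tau^i>\mathfrak w\tau^j$, then $\mathfrak v$ wins at $i-j+1$, by
  \eqref{eq:even} applied to $i$ or $i+1$. So all such inequalities for which
  $\mathfrak v$ does not win at $i-j$ have the same value of $i-j$. By the claim,
  they are finite in number.

  Hence, if $\LM(f)=\mathfrak v\tau^i$ lies outside a fixed finite set, then
  $\LM(f\cdot\tau^k)=\mathfrak v\tau^{i+k}$ for all large $k$. For any sub-module
  $M$, the set $\LM(M)$ is therefore finite or cofinite in each direct summand.
  In both cases it has finitely many minimal elements.
\end{proof}

\section{Algebras over which the algorithm always terminates}
\label{sec:classes}

In this section the orderings need not be group-like.

\begin{defn}
  We say that $\A$ has \emph{bounded processing} if for each $p\in\B$ there is an
  $n$ with the following property. If $cd\in\B$ and $\deg c\ge n$, then $bd\in\B$
  for every $b\in\B$ that occurs in the expansion of $p\cdot c$.
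\end{defn}

This is a one-sided weakening of $R$-processing~\cite{Pio01}. It holds if $I$ is
generated by finitely many paths, with $n$ their greatest degree. It also holds
for group algebras of free groups with the basis of reduced words, with
$n=\deg p+1$.

For a subspace $V\subset E$ spanned by monomials, define $\pi_V(s)$ for
$s\in V\cap\Mon(E)$ like $\pi(s)$, but with $u$ restricted to $V$.
Lemma~\ref{lem:pi}(1) holds for $\pi_V$, with the same proof.

\begin{lem}\label{lem:perturb}
  If $V$ has finite codimension in $E$, then $\pi_V(s)=\pi(s)$ for all but
  finitely many $s$.
\end{lem}
\begin{proof}
  It suffices to show that adjoining one monomial $s_0$ to $V$ changes finitely
  many values. Take elements $u_s$ attaining $\pi_V(s)$, add $u_{s_0}=s_0$, and
  mark the new element. The non-zero images of the unmarked elements have
  distinct leading monomials.

  Suppose that the image of the marked element shares its leading monomial
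  $t\ne0$ with that of an unmarked one. Cancel $t$ in the image of the one with
  the greater index by subtracting a multiple of the other, and move the mark to
  the changed element. The unmarked elements keep their property, and the leading
  monomial of the marked image has decreased. So the process stops after finitely
  many steps, and then Lemma~\ref{lem:pi}(1) applies.
\end{proof}

\begin{thm}\label{thm:classes}
  Algorithm~\ref{alg:F5} terminates on all inputs in each of the following cases.
  \begin{enumerate}
  \item $\A$ has bounded processing.
  \item $\B$ contains no infinite antichain for the prefix relation.
  \end{enumerate}
\end{thm}
\begin{rk}
  Each case includes all basic algebras. The proof of (2) adapts the usual
  argument by Dickson's lemma; compare~\cite{Lairez,RS}.
\end{rk}
\begin{proof}
  (1) Taking for $p$ the first arrow of an obstruction and for $d$ the last one,
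  we see that the degrees of the obstructions are bounded by some $\ell\ge1$.
  Choose $n$ that works for all paths occurring in the $\ev(\mathfrak e_i)$. For
  $d\in\B$ of degree $\ell$, let $E_d$ be spanned by the monomials $\mathfrak
  e_icd$ with $\deg c\ge n$. Let $F_d$ be spanned by the monomials of $F$ that end
  with $d$. Then $\ev(E_d)\subset F_d$. If $x$ is an arrow with $dx\in\B$, then
  multiplication by $x$ sends the monomials of $E_d$ and $F_d$ to monomials,
  preserving their order. Thus $\pi_{E_d\cdot x}(sx)=\pi_{E_d}(s)x$.

  The spaces $V=\bigoplus_dE_d$ and $V'=\bigoplus_{dx\in\B}E_d\cdot x$ have finite
  codimension in $E$. In each sum, the images of different summands involve
  disjoint sets of monomials. So $\pi_V$ and $\pi_{V'}$ can be computed in each
  summand separately, and $\pi_{V'}(sx)=\pi_V(s)x$. By Lemma~\ref{lem:perturb},
  $\pi(sx)=\pi(s)x$ for all but finitely many monomials $sx$.

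  (2) The prefix relation is a well-quasi-ordering on $\Mon(E)$ and $\Mon(F)$,
  hence on their product. The essential $s$ with $\pi(s)=0$ form an antichain, so
  they are finite in number. If there were infinitely many others, we would find
  two of them, $s$ and $sc$ with $\deg c>0$, such that $\pi(sc)=\pi(s)d$ for some
  path $d$. The two parts of Lemma~\ref{lem:pi}(3) give $d\le c$ and $c\le d$.
  This contradicts Lemma~\ref{lem:pi}(4).
\end{proof}

\section{Noetherian algebras}
\label{sec:noeth}

Up to and including Lemma~\ref{lem:linear}, we assume that the ordering is
positive, that every input is of finite type, and that the number of standard
paths of degree at most $n$ grows subexponentially.

There are then finitely many obstructions. Indeed, let $x$ be a standard arrow,
and take left multiplication by $x$ as the input. Then $\pi(c)=xc$ whenever $xc$
is standard. So $c$ is essential whenever $xc$ is an obstruction.

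\subsection{Finitely presented modules}

Let $N=F/M$, where $M$ is finitely generated and $F$ has the term-over-position
ordering, which compares paths first and generators second. The set
$\Mon(N)=\Mon(F)\setminus\LM(M)$ is a basis of $N$ and is closed under taking
prefixes. It defines leading monomials in $N$; the leading monomial of a coset is
the least leading monomial of its elements. For a homomorphism $\phi\colon N\to
N'$ of two such modules, we define $\pi_\phi$ like $\pi$. Formula \eqref{eq:lm}
and Lemma~\ref{lem:pi} remain true, if ``standard'' is read as membership in
$\Mon(N)$ or $\Mon(N')$.

Write $N'=F'/M'$, lift $\phi$ to $F\to F'$, and let a free module $E_0$ map onto
$M'$. Order $E_0\oplus F$ so that all words of $E_0$ are below those of $F$. For
the resulting input $E_0\oplus F\to F'$, the map $\pi$ agrees with $\pi_\phi$ on
$\Mon(N)$. Hence
\begin{equation}\label{eq:local}
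  \pi_\phi(sc)=\pi_\phi(s)c,\qquad\pi_\phi^{-1}(tc)=\pi_\phi^{-1}(t)c
\end{equation}
whenever $s\in\Mon(N)$ and $t\in\LM(\phi(N))$ have sufficiently large degree, and
$sc\in\Mon(N)$, $tc\in\Mon(N')$. In particular, $\pi_\phi$ changes degrees by a
bounded amount wherever it is non-zero.

For $t\in\Mon(N)$, put
$$
T(t)=\{c\colon tc\in\Mon(N)\},\qquad P_t(z)=\sum_{c\in T(t)}z^{\deg c}.
$$
As there are finitely many obstructions and $M$ has a finite standard basis,
there are only finitely many sets $T(t)$. They are the vertices of a graph with
edges $T(t)\to T(tx)$ labelled by arrows $x$, and $T(t)$ is the set of labels of
the walks from that vertex. We argue as in Ufnarovskii's growth
criterion~\cite{Ufn}. Distinct cycles of the graph are disjoint, since growth is
subexponential. So $P_t$ is rational and converges for $|z|<1$. The order of its
pole at $1$ is the greatest number of cycles met by a walk from $T(t)$.

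Let $N$ be infinite dimensional, and let $\gamma\ge1$ be the greatest of these
orders. Put $\mu(t)=\lim_{z\to1^-}(1-z)^\gamma P_t(z)$, so that
$\mu(t)=\sum_{tx\in\Mon(N)}\mu(tx)$. After leaving a cycle, a walk meets fewer
than $\gamma$ cycles. Hence the monomials with $\mu(t)>0$ are the prefixes of
finitely many infinite words $\xi=svvv\cdots$. We call these the \emph{rays} of
$N$, and we call $v$ a \emph{period} of $\xi$. Along $\xi$, the function $\mu$ is
eventually a constant $\mu_\xi>0$.

If $\phi\in\End_\A(N)$ is injective, then by \eqref{eq:local} the number
$$
d_\xi(\phi)=\deg\pi_\phi(s)-\deg s
$$
is the same for all sufficiently long prefixes $s$ of $\xi$.

\begin{lem}\label{lem:positive}
  If $\phi\in\End_\A(N)$ is injective, then $\sum_\xi\mu_\xi d_\xi(\phi)\ge0$.
\end{lem}
\begin{proof}
  The map $\pi_\phi\colon\Mon(N)\to\Mon(N)$ is injective. For large $m$ and
  $0<z<1$, we therefore have
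  $$
  0\le\sum_{s\in\Mon(N)}\bigl(z^{\deg s}-z^{\deg\pi_\phi(s)}\bigr)
  =q(z)+\sum_{\deg s=m}\bigl(z^m-z^{\deg\pi_\phi(s)}\bigr)P_s(z),
  $$
  where $q$ is a polynomial with $q(1)=0$. Multiply by $(1-z)^{\gamma-1}$ and let
  $z$ tend to $1$.
\end{proof}

Fix a period $v$ of a ray. It is a closed path at some vertex $w$. Call $t$
\emph{stable} (for $v$) if $tv^n\in\Mon(N)$ for all $n\ge0$. For stable $t$ and
large $n$, we have $T(tv^n)=\{c\colon v^nc\in\B\}$, which does not depend on $t$.
So $tvv\cdots$ is a ray. As there are finitely many rays, there are finitely many
monomials $t_1,\dots,t_r$ such that the stable monomials are precisely the
$t_jv^n$ with $n\ge0$. In particular, each degree contains at most $r$ of them.

\begin{lem}\label{lem:presentation}
  One can choose the presentation of $N$, a period for each ray, and a constant
  $\kappa\ge0$ as follows. If $s\le t$ are stable for one of these periods, then
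  $\deg s\le\deg t+\kappa$.
\end{lem}
\begin{proof}
  Start with any presentation $N_0$ and choose periods of its rays. For each of
  them, adjoin new generators $\mathfrak e_j$ that map to the monomials $t_j$
  above. Let $N$ be the new presentation, and $\iota\colon N\to N_0$ the
  isomorphism. Then $\pi_\iota$ is a bijection, and $T(s)=T(\pi_\iota(s))$ for $s$
  of large degree, by \eqref{eq:local}. So the rays of $N$ correspond to those of
  $N_0$, with the same periods.

  Let $\mathfrak vc\in\Mon(N)$ be stable for $v$. For large $m$, the monomial
  $\pi_\iota(\mathfrak vcv^m)$ is stable, say equal to $t_jv^k$. By
  Lemma~\ref{lem:pi}(2), $\mathfrak vcv^m\le\mathfrak e_jv^k$. Thus $c\le cv^m\le
  v^k$, and by positivity
  $$
  v^n\le cv^n\le v^{n+k}\qquad\text{for all }n\ge0.
  $$
  Every stable monomial of $N$ is $\mathfrak vcv^n$ for one of finitely many
  stable $\mathfrak vc$, and one $k$ serves them all. For these, $\mathfrak
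  vcv^n\le\mathfrak v'c'v^{n'}$ implies $n\le n'+k$. The lemma follows.
\end{proof}

Let $\Sigma$ be the set of $a\in1_w\A1_w$ whose leading monomial is a power of
$v$. By \eqref{eq:lm}, it is closed under multiplication. Call a non-zero $f\in
N\cdot1_w$ \emph{stable} if $\LM(f)$ is. In that case $f\cdot a$ is stable with
leading monomial $\LM(f)\LM(a)$, for all $a\in\Sigma$.

\begin{lem}\label{lem:stabilise}
  For every finite dimensional subspace $W\subset N\cdot1_w$, there is some
  $a\in\Sigma$ such that all non-zero elements of $W\cdot a$ are stable.
\end{lem}
\begin{proof}
  First let $W=Kf$, and let $\phi\colon1_w\A\to N$ be given by $\phi(a)=f\cdot a$.
  By \eqref{eq:local}, $\pi_\phi(v^n)$ is zero or stable for large $n$. An element
  $a\in1_w\A1_w$ attaining this minimum has the required property.

  In general, by induction on $\dim W$, we may assume that $W=W'+Kf$ and that the
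  non-zero elements of $W'$ are stable. Let $k$ be the number of $t\in\LM(W')$
  with $t\le\LM(f)$. Multiplying $W'$ and $f$ by an element of $\Sigma$ does not
  increase $k$, by \eqref{eq:lm}. So we may assume that $f$ is zero or stable. If
  $\LM(f)\notin\LM(W')$, we are done. Otherwise, cancel the leading term of $f$ by
  an element of $W'$. This decreases $k$, and we repeat the argument.
\end{proof}

\begin{lem}\label{lem:linear}
  Let $N$ be finitely presented, and let $C\subset\End_\A(N)$ be a finitely
  generated subalgebra whose non-zero elements are injective. Then $\GK C\le1$.
\end{lem}
\begin{proof}
  We may assume that $N$ is infinite dimensional and is presented as in
  Lemma~\ref{lem:presentation}. Fix non-zero generators of $C$, and let $C_n$ be
  spanned by the products of at most $n$ of them. Fix a ray $\xi=svv\cdots$ with
  its chosen period.

  Let $\psi$ be a generator, and suppose that $f$ and $\psi(f)$ are stable. For
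  large $m$, the monomial $\pi_\psi^{-1}(\LM(\psi(f))v^m)$ is stable by
  \eqref{eq:local}, and it is at most $\LM(f)v^m$ by Lemma~\ref{lem:pi}(2). Since
  $\pi_\psi$ changes degrees by a bounded amount, Lemma~\ref{lem:presentation}
  gives
  \begin{equation}\label{eq:step}
    \deg\LM(\psi(f))\le\deg\LM(f)+\lambda,
  \end{equation}
  with a constant $\lambda\ge0$ independent of $f$ and of the generator.

  Regard $s$ as an element of $N$, and apply Lemma~\ref{lem:stabilise} to
  $W=\{\phi(s)\colon\phi\in C_n\}$. Put $f=s\cdot a$, so that
  $\xi=\LM(f)vv\cdots$. For $0\ne\phi\in C_n$, the element
  $\phi(f)=\phi(s)\cdot a$ is non-zero and hence stable. Put
  $e(\phi)=\deg\LM(\phi(f))-\deg\LM(f)$. By \eqref{eq:step}, $e(\phi)\le\lambda n$
  if $\phi$ is a product of at most $n$ generators. By
  Lemma~\ref{lem:presentation}, it follows that
  $$
  e(\phi)\le\lambda n+\kappa\qquad\text{for all }0\ne\phi\in C_n.
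  $$
  The elements $\phi(f)$ have $\dim C_n$ different leading monomials, at most $r$
  in each degree. So some $\phi_n\ne0$ in $C_n$ satisfies
  $$
  e(\phi_n)\le\lambda n+\kappa+1-\tfrac1r\dim C_n.
  $$
  For large $m$, the monomial $\pi_\phi(\LM(f)v^m)$ is stable and at most
  $\LM(\phi(f))v^m$. Hence $d_\xi(\phi)\le e(\phi)+\kappa$.

  The first estimate applies to every ray $\eta$, and bounds $d_\eta(\phi_n)$ from
  above by a linear function of $n$. Using the second estimate for $\xi$,
  Lemma~\ref{lem:positive} gives
  $$
  0\le\sum_\eta\mu_\eta d_\eta(\phi_n)\le O(n)-\frac{\mu_\xi}r\dim C_n.
  $$
  Thus $\dim C_n=O(n)$.
\end{proof}

\subsection{The classification}

We use two results from ring theory.
\begin{itemize}
\item (Faith--Utumi~\cite{FU}.) The Goldie quotient ring of a prime right
  noetherian ring $R$ can be written as a matrix ring $M_k(D)$ over a division
  ring, in such a way that every element of $D$ is $cd^{-1}$ with $c,d\in R\cap
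  D$. Here $D$ is embedded as scalar matrices.
\item (Small--Stafford--Warfield~\cite{SSW}.) A finitely generated semiprime
  algebra of Gelfand--Kirillov dimension at most one is a finitely generated
  module over its centre.
\end{itemize}
We also use that $\GK$ is unchanged by central localisation and by passing to
matrix rings, and that on a finite product it is the maximum over the
factors~\cite{KL}.

\begin{thm}\label{thm:noeth}
  Let $\A$ be a finitely generated right noetherian algebra of subexponential
  growth. The following are equivalent.
  \begin{enumerate}
  \item $\A$ has a presentation as a path algebra quotient, with a positive
    admissible ordering, for which Algorithm~\ref{alg:F5} terminates on all
    inputs.
  \item $\GK\A\le1$.
  \end{enumerate}
\end{thm}
\begin{rk}
  So no such presentation exists for $K[x,y]$, for the Weyl algebras, or for the
  enveloping algebra of a Lie algebra of finite dimension at least two. Connected
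  graded right noetherian algebras always have subexponential growth~\cite{SZ}.
  The proof only needs subexponential growth of $\B$, and only for the
  implication from (1) to (2).
\end{rk}
\begin{proof}
  Assume (1). The standard paths are linearly independent in $\A$, so the standing
  assumptions of this section hold. Let $R$ be a prime quotient of $\A$, and write
  $R\subset M_k(D)$ as above. Express the matrix entries of finitely many
  generators of $R$ as fractions $cd^{-1}$, and let $C\subset R\cap D$ be the
  subalgebra generated by the numerators and denominators.

  As a right-$\A$ module, $R$ is finitely presented. The non-zero elements of $C$
  act injectively on it by left multiplication. By Lemma~\ref{lem:linear}, $\GK
  C\le1$. So the domain $C$ is finite over its centre, and inverting its non-zero
  central elements yields a division ring $D_0\subset D$ with $\GK D_0\le1$. Since
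  $R\subset M_k(D_0)$, we get $\GK R\le1$. The prime radical $\mathfrak n$ of $\A$
  is a finite intersection of primes, so $\GK(\A/\mathfrak n)\le1$.

  This last inequality also follows from (2). We show that it implies both (1)
  and (2). The algebra $\A/\mathfrak n$ is finite over its centre. By the
  Artin--Tate lemma and Noether normalisation, it is finite over $K[\bar z]$ for
  some central $\bar z$. Lift $\bar z$ to $z\in\A$. Since $\A$ is right noetherian,
  $\mathfrak n$ is nilpotent and each $\mathfrak n^i/\mathfrak n^{i+1}$ is a
  finitely generated right-module over $\A/\mathfrak n$. Therefore
  $$
  \A=K[z]+b_1K[z]+\dots+b_mK[z]
  $$
  for suitable $b_i$. Left multiplication by a fixed element raises the degrees
  of the coefficients in such an expression by a bounded amount. So $\A$ has at
  most linear growth, which is (2).

  Present $\A$ on the generators $z,b_1,\dots,b_m$. Order the words
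  $z^{n_0}b_{i_1}z^{n_1}\cdots b_{i_k}z^{n_k}$ first by $k$, and then
  lexicographically by $(n_0,i_1,n_1,\dots,i_k,n_k)$. This is a positive monomial
  well-ordering. The words $z^n$ and $b_iz^n$ form an initial segment and span
  $\A$, so no other word is standard. They form $m+1$ chains for the prefix
  relation, and Theorem~\ref{thm:classes}(2) gives (1).
\end{proof}

\end{document}
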